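\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Optimal detection of microscopic particles in a gas by
photoacoustic Raman spectroscopy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the lowest number density of suspended particles that
can be detected with $N$ pulses in photoacoustic Raman spectroscopy,
allowing for both thermal noise and the discreteness of the
particles. We derive a lower bound that holds for all cell volumes,
beam profiles and methods of signal processing, with or without
feedback. For large $N$ it is reached to within $3.5\%$ by holding
the gas in a cell of optimal size whenever the signal is suspicious.
The limit falls as $1/N$. The best procedure without feedback is
worse by a factor that grows as $(\ln N)^{1/3}$, and signal averaging
improves no faster than $N^{-2/3}$. With the laser energy and spore
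parameters of Das {\it et al.}, 6 spores per cubic meter can be
detected in an hour with $95\%$ probability, while the cell they
considered cannot go below 820.
\end{abstract}

\maketitle

\section{Introduction}

The conversion of modulated light into sound, discovered by Bell
\cite{Bell}, became a method of trace analysis once lasers were
available \cite{Kreuzer}. Barrett and Berry \cite{Barrett} extended
it to Raman transitions. In their photoacoustic Raman spectroscopy
(PARS) two beams drive a molecular vibration, and a microphone
registers the heat released as the vibration relaxes.

Das, Rostovtsev, Lehmann and Scully \cite{Das} proposed PARS for the
detection of bacterial spores in air. By equating the mean heating of
the gas to the noise equivalent power (NEP), they estimated that
about 100 spores per cubic meter could be detected. Photoacoustic
counting of particles has been considered for liquids \cite{Autrey},
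and single trapped aerosol droplets have since been measured
\cite{Cremer}. The noise limits for an absorber that is already in
the focus have been worked out for acoustic \cite{Winkler} and
photothermal \cite{Toda} readout.

For a dilute aerosol, however, the particle first has to be found. The
cell of Ref.~\cite{Das} has a volume of $10^{-8}\,{\rm m^3}$, so at
the quoted density only one filling in a million contains a spore.
The mean heating then says little about what can be detected. A
larger cell is occupied more often, but it is noisier and the same
laser energy gives each spore less heat. The detection limit is set
by this competition, and by how the instrument decides which air to
examine next.

Related questions have been studied in statistics. Sparse signals in
Gaussian noise have a sharp detection threshold
\cite{Ingster,Donoho}, which adaptive sampling can lower
\cite{Haupt,Castro}. Lai {\it et al.}\ \cite{Lai} showed that Page's
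cumulative sum test \cite{Page} is the quickest way to find an
atypical data stream among many. Malloy, Tang and Nowak \cite{Malloy}
found the cost of that search to within a constant factor, and showed
that nonadaptive methods lose a logarithm. In these two works the
streams and their signal strengths are given in advance. Noise that
grows with the size of the probed region has been treated for
locating one target known to be present \cite{Kaspi,Lalitha}. In PARS
the number of targets is random, their signals add in one microphone,
and a fixed laser energy can be spread over the air in any pattern.
To our knowledge the detection limit for this situation has not been
found.

In this paper we find it to within a few percent. The sequential test
we use is that of Refs.~\cite{Page,Lai}. What is new is a bound on all
possible procedures, the demonstration that this test in a properly
sized cell nearly attains it, and the exact asymptotic limit without
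feedback. We set up the model in Sec.~II and obtain the signal and
noise of one pulse in Secs.~III and IV. Section~V gives the bound,
Sec.~VI the procedure that approaches it, and Sec.~VII the limit
without feedback. In Sec.~VIII we combine the results and evaluate
them for anthrax spores.

\section{The model}

As in Ref.~\cite{Das}, a pump beam and a Stokes beam pass through a
cell with one acoustic output, and the noise is thermal. Identical
spores are distributed through the air as a Poisson process of number
density $\rho_S$. We label each element of air by its initial position
$\vec r$, so that a spore keeps its label when the air is moved.

The measurement consists of $N$ \emph{frames}, each containing one
pulse of the two lasers. Frame $j$ has two steps:

\emph{Step 1}. A volume $V_j$ of air is enclosed in a cell of that
size. The air may be fresh, or examined before, or a mixture of the
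two.

\emph{Step 2}. The pulse is applied, with any spatial profile, and the
acoustic response is recorded.

A \emph{procedure} is a rule for making these choices and for deciding
whether to raise an alarm. It may be randomized. It uses
\emph{feedback} if its choices depend on earlier readings. Exchange of
the air is taken to occur between frames and to add no noise. An
instrument with several independent cells is included by counting each
reading of each cell as a frame.

We require the probability of an alarm in clean air to be at most
$\alpha$, and the probability of no alarm at density $\rho_S$ to be at
most $\beta$, where $\alpha+\beta<1$. The minimum detectable density
$\rho_{\min}$ is the infimum of the densities for which some procedure
meets both requirements.

\section{Raman heat per pulse}

The heat generated in a spore of volume $V_S$ is transferred to the
gas at the rate $\chi I_pI_s$, with \cite{Das}
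\begin{equation}
\chi=\eta V_S\,\frac{\Gamma_c}{\Gamma_c+\Gamma_r}\,
\frac{\nu_p-\nu_s}{\nu_s}\,G .
\end{equation}
Here $I_{p,s}$ and $\nu_{p,s}$ are the intensities and frequencies of
the beams, $G$ is the Raman gain factor, $\Gamma_{c,r}$ are the
collisional and radiative decay rates, and $\eta$ is the transfer
efficiency. One pulse therefore gives a spore at $\vec r$ the heat
$q(\vec r)=\chi\int dt\,I_pI_s$.

If the Stokes intensity is limited to $I_m$, the optical path in the
cell is $l$, and the pump pulse has energy $E_p$, then
\begin{equation}\label{budget}
\int d^3r\,q(\vec r)\le B\equiv\chi I_m\,l\,E_p .
\end{equation}
Equality holds for overlapping flat-topped pulses with $I_s=I_m$.
These can fill a cell of any cross section large enough for
diffraction to be negligible, the pulse being shortened as the beams
are widened. Thus $B$ measures the laser energy and does not depend on
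the cell volume. We allow every $q(\vec r)\ge0$ that obeys
Eq.~(\ref{budget}), whether or not it can be produced optically.

\section{Signal and noise of a single pulse}

The signal appears in the uniform pressure mode of the cell. We
describe its amplitude $A_0$ by the excess energy of the gas,
$U=VA_0/(\gamma-1)$, where $\gamma$ is the ratio of specific heats. A
short pulse that releases a total heat $Q$ gives
\begin{equation}
\frac{dU}{dt}+\Gamma_sU=Q\,\delta(t)+R(t).
\end{equation}
The damping at the rate $\Gamma_s$ must be accompanied by a random
heat flow $R$. The equilibrium variance
$\langle U^2\rangle=k_BT_0^2C_V$ requires
\begin{equation}
\langle R(t)R(t')\rangle=2\Gamma_sk_BT_0^2C_V\,\delta(t-t'),
\end{equation}
where $C_V=P_0V/[(\gamma-1)T_0]$ is the heat capacity of the gas at
pressure $P_0$ and temperature $T_0$. This noise is absent from
Ref.~\cite{Das}, and including it makes our estimates more
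conservative.

The noise retained in Ref.~\cite{Das} is that of a mode at the
microphone resonance $\omega_1$, with damping rate $\Gamma_n$. Below
resonance its two-sided pressure spectrum, normalized by
equipartition, is $2\gamma P_0\Gamma_nk_BT_0/(V\omega_1^2)$. Referred
to $U$, this is a white readout noise of spectral density
\begin{equation}
{\cal N}=2k_BT_0^2C_V\,t_0,\qquad
t_0=\frac{\gamma\,\Gamma_n}{(\gamma-1)\,\omega_1^2}.
\end{equation}
The two independent noises together have the spectrum
\begin{equation}
{\cal N}\,\frac{\omega^2+\Gamma_*^2}{\omega^2+\Gamma_s^2},\qquad
\Gamma_*^2=\Gamma_s^2+\frac{\Gamma_s}{t_0}.
\end{equation}

We now follow the usual treatment of a thermal calorimeter
\cite{Moseley}. The filter $(\Gamma_s-i\omega)/(\Gamma_*-i\omega)$ is
causal and has a causal inverse, so it loses no information. Its
output is $Qe^{-\Gamma_*t}$ in white noise of density ${\cal N}$. The
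projection of the output on $2\Gamma_*e^{-\Gamma_*t}$ is a sufficient
statistic for $Q$. It has mean $Q$ and variance
\begin{equation}\label{sigma}
\sigma^2(V)=4\Gamma_*t_0\,k_BT_0^2C_V\equiv\sigma_0^2V .
\end{equation}

We take the frames to be long compared with $1/\Gamma_*$ and neglect
the overlap of successive responses, which is below $10^{-4}$ in the
example of Sec.~VIII. In units of the noise, the readings are then
\begin{equation}\label{reading}
Y_j=S_j+Z_j,\qquad S_j=\sum_i s_j(\vec r_i).
\end{equation}
The $Z_j$ are independent standard normal variables, the sum runs over
the spores, and $s_j=q_j/\sigma(V_j)$ is the single-spore amplitude,
which vanishes outside the cell.

Equations (\ref{budget}) and (\ref{reading}) are the whole of the
physical input. We will usually treat $\Gamma_s$ and $t_0$ as
constants, so that $\sigma_0$ is a constant and the problem has one
natural volume,
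\begin{equation}\label{v0}
v_0=(B/\sigma_0)^{2/3}.
\end{equation}
Uniform illumination with amplitude $s$ then fills a cell of volume
$V=v_0s^{-2/3}$. Since the damping rates of a real cell depend on its
size, we will also give results for a general noise law $\sigma(V)$.

\section{Bound on the searched volume}

Let $\Phi$ be the standard normal distribution function, and define
\begin{equation}
f(s)=2\Phi(s/2)-1 .
\end{equation}
This is the total variation distance between two unit Gaussians
separated by $s$, that is, the largest difference in the probability
they assign to any event. For $s\ge0$ it is increasing and concave
with $f(0)=0$. Hence $f(s+s')\le f(s)+f(s')$ and
$f(s)\le s/\sqrt{2\pi}$. By Jensen's inequality and
Eq.~(\ref{budget}), every frame satisfies
\begin{equation}\label{vplus}
\int d^3r\,f(s_j(\vec r))\le
v_+\equiv\sup_V\,Vf\!\left(\frac{B}{V\sigma(V)}\right).
\end{equation}
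We will show that for $\rho_Sv_+\le1$ \emph{every} procedure obeys
\begin{equation}\label{converse}
\alpha+\beta\ge(1-\rho_Sv_+)^N .
\end{equation}
This is the miss probability of a noiseless detector that finds a
spore with probability $\rho_Sv_+$ in each frame. In this sense no
pulse can search more than a volume $v_+$.

It is enough to treat deterministic procedures, since we can average
over any randomization afterwards. For a given record
$y_1,\dots,y_N$ the functions $s_j$ are then fixed, and $s_j$ depends
only on $y_1,\dots,y_{j-1}$. For given spore positions, the
probability density of the record relative to that in clean air is
$\prod_jL_j$, with $L_j=\exp(S_jy_j-S_j^2/2)$. We introduce the weights
\begin{equation}
W_j=\prod_{k\le j}\min(1,L_k),\qquad w_j=\langle W_j\rangle_S,
\end{equation}
with $W_0=1$. Here $\langle\cdot\rangle_S$ is the Poisson average at a
fixed record, and $\langle\cdot\rangle_0$ will denote the average over
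records in clean air. We have $w_N\le1$ on the records that give an
alarm, and $w_N\le\langle\prod_jL_j\rangle_S$ on the others. Therefore
\begin{equation}\label{errors}
\alpha+\beta\ge\langle w_N\rangle_0 .
\end{equation}

The useful property of $W_j$ is that \emph{adding a spore cannot
increase it}. Adding a spore can only increase each $S_k$. The exponent
$Sy-S^2/2$ is concave in $S$ and zero at $S=0$, so it is decreasing
wherever it is negative. Thus $\min(1,L_k)$ is a nonincreasing
function of $S_k\ge0$ for every value of $y_k$.

The Gaussian average of $\min(1,L_j)$ over $y_j$ is $1-f(S_j)$. Using
the subadditivity of $f$ we get
\begin{equation}
\int d\Phi(y_j)\,w_j\ge w_{j-1}
-\Big\langle W_{j-1}\sum_if(s_j(\vec r_i))\Big\rangle_S .
\end{equation}
By the Mecke formula for a Poisson process \cite{Last}, the last
average equals
\begin{equation}
\rho_S\int d^3r\,f(s_j(\vec r))\,\langle W_{j-1}^{+\vec r}\rangle_S,
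\end{equation}
where the superscript indicates an extra spore at $\vec r$. The extra
spore can only reduce the weight, so
\begin{equation}\label{step}
\int d\Phi(y_j)\,w_j\ge
\Big[1-\rho_S\!\int\! d^3r\,f(s_j(\vec r))\Big]\,w_{j-1}.
\end{equation}
Inserting Eq.~(\ref{vplus}), iterating, and using Eq.~(\ref{errors})
proves Eq.~(\ref{converse}). Note that we did not assume that a cell
holds at most one spore. For a procedure restricted to one cell, the
supremum in Eq.~(\ref{vplus}) can be dropped.

For the noise law (\ref{sigma}) we have
$v_+=v_0\max_ss^{-2/3}f(s)$. The ratio
\begin{equation}
\frac{f(s)}{sf'(s)}=\int_0^1dt\,e^{s^2(1-t^2)/8}
\end{equation}
is increasing, and the maximum lies at the unique point where it
equals $3/2$. This point is $s\simeq2.17$, and it gives
\begin{equation}\label{cplus}
v_+\simeq0.4308\,v_0 .
\end{equation}

With this noise law nothing is gained by moving laser energy from one
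frame to another, even under feedback. Suppose frame $j$ uses $b_jB$,
subject only to $\sum_jb_j\le N$, and that
$\rho_Sv_+N^{2/3}\le1/3$. The bracket in Eq.~(\ref{step}) is at least
$1-u_j$, with $u_j=\rho_Sv_+b_j^{2/3}$ fixed by the earlier readings.
It follows that $\langle w_N/\prod_j(1-u_j)\rangle_0\ge1$. Now
$\ln(1-u_j)$ is a decreasing convex function of $b_j$ as long as
$u_j\le1/3$. Hence $\prod_j(1-u_j)\ge(1-\rho_Sv_+)^N$ for every
record, and Eq.~(\ref{converse}) holds unchanged.

\section{Detection by holding the sample}

We next describe a procedure that comes close to the bound. It uses
one cell of volume $V$ and one beam profile $s(\vec r)$, and its only
feedback is the decision to flush the cell. Choose an offset
$\mu\ge1$ and an integer
\begin{equation}\label{m}
m\ge\max\left[4,\ \frac{2}{\mu^2}\ln\frac N\alpha\right].
\end{equation}
After the $k$th pulse on a filling, form the sum
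$X_k=\sum_{i=1}^k(Y_i-\mu)$ of the readings on that filling. If
$X_k\le0$, replace the air and start again. Otherwise keep the air for
another pulse. Raise the alarm if $X_1,\dots,X_m$ are all positive.

There are at most $N$ fillings, so the false alarm probability is at
most $N\Phi(-\mu\sqrt m)\le Ne^{-m\mu^2/2}\le\alpha$.

To find the miss probability we need two standard identities
\cite{Feller}. For a random walk $X_k$ with independent, identically
distributed steps, let $\tau$ be the first $k\ge1$ with $X_k\le0$.
Then
\begin{eqnarray}
P(\tau=\infty)&=&\exp\Big[-\sum_{k\ge1}\frac{P(X_k\le0)}{k}\Big],
\label{escape}\\
\sum_{k\ge0}z^kP(\tau>k)&=&\exp\Big[\sum_{k\ge1}\frac{z^k}{k}P(X_k>0)\Big],
\label{generating}
\end{eqnarray}
the second as an identity of power series. For unit Gaussian steps of
mean $x$, the probability (\ref{escape}) is
\begin{equation}\label{Psi}
\Psi(x)=\exp\Big[-\sum_{k\ge1}\frac{\Phi(-x\sqrt k)}{k}\Big],
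\end{equation}
which vanishes for $x\le0$. A single spore at $\vec r$, staying in
place while the air is held, thus causes an alarm with probability at
least $\Psi(s(\vec r)-\mu)$. By Eq.~(\ref{generating}) the mean of
$\tau$ for an empty filling is $1/\Psi(\mu)$. This suggests that the
volume searched per pulse is
\begin{equation}\label{v}
v=\Psi(\mu)\int d^3r\,\Psi(s(\vec r)-\mu)\le V .
\end{equation}
We will prove that for $m\rho_SV\le0.1$ the miss probability obeys
\begin{equation}\label{miss}
P_{\rm miss}\le\exp\left[-(N-m)\,\rho_Sv\,e^{-2m\rho_SV}\right].
\end{equation}

Write $\bar n=\rho_SV$, $\theta=\rho_Sv\,e^{-2m\bar n}$ and
$z=e^\theta$, so that $\theta\le\bar n\le0.025$. We first show that
\begin{equation}\label{phi}
\phi\equiv\sum_{k=1}^mz^kP(\tau=k)\le1,
\end{equation}
where the probability includes the average over the contents of the
filling.

For an empty filling, Eq.~(\ref{generating}) gives
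$\langle z^\tau\rangle=1+(z-1)e^{{\cal A}(z)}$, with
${\cal A}(z)=\sum_kz^k\Phi(-\mu\sqrt k)/k$. Since
$e^{x^2/2}\Phi(-x)$ is decreasing, we have
\begin{equation}\label{tail}
\Phi(-\mu\sqrt k)\le\Phi(-\mu\sqrt{k'})\,e^{-(k-k')\mu^2/2}
\end{equation}
for $k\ge k'$. The series therefore converges, and with
$z^k-1\le k\theta z^k$ we find
\begin{equation}
{\cal A}(z)-{\cal A}(1)\le
\frac{\theta z\,\Phi(-\mu)}{1-ze^{-\mu^2/2}}\le\theta .
\end{equation}
Using $e^{{\cal A}(1)}=1/\Psi(\mu)$ and $z-1\le\theta e^\theta$, we get
$\langle z^\tau\rangle\le1+\theta e^{2\bar n}/\Psi(\mu)$.

A filling is occupied with probability $p=1-e^{-\bar n}\le\bar n$. Let
$p_a$ be the probability that it is occupied and gives an alarm.
Counting only fillings with exactly one spore, we have
$p_a\ge e^{-\bar n}\rho_Sv/\Psi(\mu)$. Occupied fillings contribute at
most $z^m(p-p_a)$ to $\phi$, and $z^m-1\le1.11\,m\theta$. Adding the
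empty and occupied contributions,
\begin{eqnarray}
\phi-1&\le&\frac{\theta}{\Psi(\mu)}
\left(e^{2\bar n}+1.11\,m\bar n\right)-p_a\nonumber\\
&\le&\frac{\theta}{\Psi(\mu)}\,e^{(2m-1)\bar n}-p_a\le0,
\end{eqnarray}
where we used $m\ge4$. This proves Eq.~(\ref{phi}).

Now let the procedure run without a time limit, and let $J$ be the
number of pulses used before the filling that gives the alarm.
Successive fillings are independent, so for $j\ge1$
\begin{equation}
P(J\ge j)=\sum_{k=1}^mP(\tau=k)\,P(J\ge j-k).
\end{equation}
The inequality $P(J\ge j)\le z^{-j}$ is trivial for $j\le0$, and
Eq.~(\ref{phi}) extends it to all $j$ by induction, as in the
classical ruin estimate \cite{Feller}. A miss requires $J>N-m$, and
Eq.~(\ref{miss}) follows.

Equation (\ref{miss}) holds for any beam profile. For uniform
illumination with amplitude $s\ge2$ we choose $\mu=s/2$, and then
\begin{equation}
v=VF(s),\qquad F(s)=\Psi(s/2)^2 .
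\end{equation}
In this case the spores may also move about within the cell. At
$s=2.6$ the first six terms of the series in Eq.~(\ref{Psi}) are
0.09680, 0.01650, 0.00406, 0.00117, 0.00037 and 0.00012, and by
Eq.~(\ref{tail}) the remainder is below $0.0001$. Hence
$F(2.6)>0.788$, and for the noise law (\ref{sigma})
\begin{equation}\label{cminus}
V\simeq0.529\,v_0,\qquad v>0.4167\,v_0 .
\end{equation}
Comparing with Eq.~(\ref{cplus}), we see that $v_+/v<1.035$.

The near agreement does not depend on that noise law. For \emph{any}
positive, continuous and nondecreasing $\sigma(V)$ there is a cell with
\begin{equation}\label{general}
v\ge0.8\,v_+ .
\end{equation}
To see this, take any $V$ and put $s=B/[V\sigma(V)]$. If $s\ge2$, let
$u=1-f(s)<0.32$. Equation (\ref{tail}) with $k'=1$ gives
$F(s)\ge e^{-1.54u}\ge0.89f(s)$. If $s<2$, use instead the smaller cell
$V'$ in which the amplitude is 2. It has $V'=B/[2\sigma(V')]\ge Vs/2$.
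Summing the series as before gives $F(2)>0.639$, so that
\begin{equation}
V'F(2)>0.3195\,Vs>0.8008\,Vf(s).
\end{equation}
Choosing $V$ close to the supremum in Eq.~(\ref{vplus}) gives
Eq.~(\ref{general}).

\section{Detection without feedback}

We now ask what can be done with a schedule fixed in advance, using
the noise law (\ref{sigma}). In this section $\alpha$ and $\beta$ are
fixed and positive.

An estimate based on the NEP refers to the averaged signal, that is,
to the single quantity $\sum_jY_j/\sqrt N$. This is one reading of the
form (\ref{reading}) with amplitude $\sum_js_j/\sqrt N$. We apply
Eqs.~(\ref{errors}) and (\ref{step}) to it, use the subadditivity of
$f$, and bound each term by Eq.~(\ref{vplus}) with $B$ replaced by
$B/\sqrt N$. For any cell, averaging then requires
\begin{equation}\label{average}
\rho_S\ge\frac{1-\alpha-\beta}{v_+N^{2/3}} .
\end{equation}

It is better to count individual spores. We will show that the lowest
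density detectable by \emph{any} procedure without feedback is
\begin{equation}\label{open}
\rho_{\min}^{(0)}=[1+o(1)]\,\frac{(2\ln N)^{1/3}}{Nv_0}\,
\ln\frac{1-\alpha}{\beta}
\end{equation}
as $N\to\infty$.

A threshold counter reaches this value. It takes fresh air in every
frame, illuminates it uniformly, and gives an alarm if a reading
exceeds the threshold $y_c$ defined by $\Phi(y_c)^N=1-\alpha$. Its
miss probability is at most
\begin{equation}\label{counter}
\left[e^{-\rho_SV}\Phi(y_c)+(1-e^{-\rho_SV})\Phi(y_c-s)\right]^N .
\end{equation}
Choose $s=y_c+\sqrt{y_c}$ and $V=v_0s^{-2/3}$. Since
$y_c\sim\sqrt{2\ln N}$, the expression (\ref{counter}) becomes
$(1-\alpha)\exp\{-[1+o(1)]\rho_SNV\}$, which gives Eq.~(\ref{open}).

To prove that no fixed schedule does better, we adapt the truncated
second moment method of Ref.~\cite{Ingster} to overlapping beam
patterns. We use units with $v_0=1$, so that
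$\int d^3r\,s_j\le V_j^{-1/2}$. Put $\Lambda=\ln N$ and fix
$0<\epsilon<1/2$. We may assume $\rho_S=O(\Lambda^{1/3}/N)$. All the
estimates below are uniform in the schedule, so they also cover
schedules chosen at random.

\emph{Large cells}. Removing the signal from all frames with
$V_j>\Lambda$ changes the distribution of the record, in total
variation, by at most the sum of $\langle f(S_j)\rangle_S$ over those
frames. This is at most $\rho_SN\Lambda^{-1/2}$, which tends to zero.
We therefore set $s_j=0$ in these frames. The air that remains
illuminated has volume at most $N\Lambda$.

\emph{Bright spores}. Let $d(\vec r)^2=\sum_js_j(\vec r)^2$, and call a
spore bright if $d>d_0$, where $d_0^2=2(1-2\epsilon)\Lambda$. At such a
point $\sum_j\min(1,s_j/d_0)\ge1$. The volume in which spores are
bright is therefore at most
\begin{equation}\label{bright}
\sum_j\min\left(V_j,\ V_j^{-1/2}/d_0\right)\le Nd_0^{-2/3}.
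\end{equation}

\emph{Dim spores}. Let $D$ be the region with $0<d\le d_0$, and $|D|$
its volume. The likelihood ratio for one spore at $\vec r$ is
$L_{\vec r}=\exp[\sum_js_j(\vec r)y_j-d^2/2]$. Adding one spore at a
random point of $D$ to pure noise changes the distribution of the
record by $\langle|\int_Dd^3r\,(L_{\vec r}-1)|\rangle_0/(2|D|)$. Without
feedback the spores contribute independent additive signals, and
adding an independent signal to two distributions cannot increase
their distance. All the dim spores together thus change the
distribution by at most
\begin{equation}
\Delta=\frac{\rho_S}{2}\Big\langle\Big|\int_Dd^3r\,(L_{\vec r}-1)
\Big|\Big\rangle_0 .
\end{equation}

We truncate $L_{\vec r}$ at $M=N^{1-\epsilon}$ and write
$\tilde L_{\vec r}=\min(L_{\vec r},M)$. The part removed has mean
\begin{equation}
\langle L_{\vec r}-\tilde L_{\vec r}\rangle_0\le
\Phi\Big(\frac d2-\frac{\ln M}{d}\Big)\le
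\Phi\Big(\!-\frac{\epsilon\Lambda}{d_0}\Big)\le N^{-\epsilon^2/4}.
\end{equation}
The variance of $\tilde L_{\vec r}$ is at most
$\min(M,e^{d^2}-1)$, which is at most $Md^2$ once $M\ge2$. Gebelein's
inequality \cite{Gebelein} states that the correlation between
functions of two jointly Gaussian variables is no larger in magnitude
than the correlation of the variables themselves. The covariance of
$\tilde L_{\vec r}$ and $\tilde L_{\vec r'}$ is therefore at most
$M\sum_js_j(\vec r)s_j(\vec r')$, and
\begin{equation}
{\rm Var}\!\int_D\! d^3r\,\tilde L_{\vec r}\le
M\sum_j\Big(\int_D\! d^3r\,s_j\Big)^2\le MN\Lambda^2d_0^2 .
\end{equation}
Since $\langle L_{\vec r}\rangle_0=1$ and $|D|\le N\Lambda$, we obtain
\begin{equation}
\Delta\le\rho_SN\Lambda
\left(\tfrac12d_0N^{-\epsilon/2}+N^{-\epsilon^2/4}\right)\to0 .
\end{equation}

The bright and dim spores are independent. With probability at least
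$\exp(-\rho_SNd_0^{-2/3})$ there is no bright spore, and the record is
then asymptotically indistinguishable from that of clean air. Hence
\begin{equation}
\beta\ge(1-\alpha)\exp(-\rho_SNd_0^{-2/3})-o(1).
\end{equation}
Letting $N\to\infty$ and then $\epsilon\to0$ completes the proof of
Eq.~(\ref{open}).

\section{Minimum detectable density}

Equations (\ref{converse}) and (\ref{miss}) bound $\rho_{\min}$ from
both sides at finite $N$. For large $N$ at fixed $\beta$, with
$\alpha\ll\beta$ and $\ln(1/\alpha)\ll N$, we have $m/N\to0$ and
$m\rho_SV\to0$. Equations (\ref{cplus}) and (\ref{cminus}) then give
our main result,
\begin{equation}\label{main}
\rho_{\min}=K\,\frac{\ln(1/\beta)}{N}
\left(\frac{\sigma_0}{B}\right)^{2/3},\quad 2.32\le K\le2.40 .
\end{equation}
For a general noise law, Eq.~(\ref{general}) shows in the same way
that $\rho_{\min}$ lies between 1 and 1.25 times
$\ln(1/\beta)/(Nv_+)$.

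The false alarm probability has dropped out of Eq.~(\ref{main}).
Lowering it only lengthens the final confirmation, which is rarely
needed. A threshold counter must instead make every pulse strong
enough to rule out a false alarm, and this is the origin of the
logarithm in Eq.~(\ref{open}).

For a numerical estimate we take the parameters of Ref.~\cite{Das}:
$T_0=300$~K, $P_0=1$~atm, $\gamma=1.4$, $\Gamma_s=100\,{\rm s^{-1}}$,
$\omega_1=4\times10^4\,{\rm s^{-1}}$ and
$\Gamma_n=5\times10^4\,{\rm s^{-1}}$. These give
$\Gamma_*\simeq960\,{\rm s^{-1}}$ and
\begin{equation}
\sigma_0\simeq2.10\times10^{-8}\ {\rm J\,m^{-3/2}} .
\end{equation}
For the spore we use their values $V_S=2\times10^{-18}\,{\rm m^3}$,
$G=8.5\times10^{-12}\,{\rm m/W}$ and $\eta=1$, with
$\Gamma_r\ll\Gamma_c$. A Raman shift near $1000\,{\rm cm^{-1}}$ gives
$(\nu_p-\nu_s)/\nu_s=0.075$.

We choose frames of 10~ms, the measurement time implied by the
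bandwidth in Ref.~\cite{Das}. We also keep their intensity
$I_m=10^{12}\,{\rm W/m^2}$, their length $l=0.1$~m, and the energy that
their beams deliver in that time. Then
\begin{equation}
B\simeq1.28\times10^{-16}\,{\rm J\,m^3},\qquad
v_0\simeq3.33\,{\rm cm^3}.
\end{equation}
The cell of Eq.~(\ref{cminus}) has a volume of $1.8\,{\rm cm^3}$ and a
radius of 2.4~mm, and the pulses last $57\,\mu$s, which is short
compared with $1/\Gamma_*$. Each pulse gives a spore
$7\times10^{-11}$~J, which could warm it by no more than about 9~K if
it has the heat capacity of water.

\begin{table}
\caption{Detectable spore density after one hour
($N=3.6\times10^5$), for $\alpha=10^{-3}$ and $\beta=0.05$. The laser
energy is the same in every row. Entries marked $>$ are lower bounds,
and the others are attained.}\label{table}
\begin{ruledtabular}
\begin{tabular}{lcr}
Method & Eq. & $\rho_S\ ({\rm m^{-3}})$\\
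\hline
Cell of Ref.~\cite{Das}, any procedure & (\ref{converse}) & $>820$\\
Signal averaging, any cell & (\ref{average}) & $>130$\\
Threshold counter, optimized cell & (\ref{counter}) & 10\\
Holding the sample & (\ref{miss}) & 6.0\\
Any procedure, any cell & (\ref{converse}) & $>5.7$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} compares the methods for a measurement of one hour.
The first row uses only $v_+\le V=10^{-8}\,{\rm m^3}$, so it holds
however small the noise may be. In that cell a density of
$100\,{\rm m^{-3}}$ cannot be detected in 10~ms; it takes more than
eight hours. The holding procedure detects it in under four minutes,
and reaches $1\,{\rm m^{-3}}$ in about six hours.

In the one-hour example $m=24$, so a confirmation takes 0.24~s, and an
empty filling receives 1.13 pulses on average. The counter has
$y_c\simeq5.8$ and works best at $s\simeq7.6$. It would need about 2.2
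times the laser energy to match the holding procedure, and by
Eqs.~(\ref{open}) and (\ref{main}) this ratio grows as $\sqrt{\ln N}$.

These numbers are limits set by thermal noise, and their absolute
values are no more accurate than the adopted parameters. Window
heating, flow noise and absorption by other constituents of the air
have been left out, as in Ref.~\cite{Das}. The beams assumed there
also have a very high mean power of 100~kW. Only the product $I_mlE_p$
enters the result, however, and Eq.~(\ref{main}) can be rescaled to
other lasers. Finally, the bound does not cover instruments that
concentrate the aerosol or locate the particles by other means, such
as light scattering or a microphone array.

\section{Conclusion}

We have found the minimum density of suspended particles detectable by
PARS, within a model that includes thermal noise and Poisson
statistics. The result is given by Eq.~(\ref{main}). We have not
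determined the constant $K$ exactly, but the remaining uncertainty is
$3.5\%$. For an arbitrary nondecreasing dependence of the noise on the
cell volume, the limit is determined to within $25\%$.

The result also gives a design rule. The cell should be large enough
that one spore produces a signal of only about 2.6 times the noise,
and the air should be kept for as long as the running mean of the
readings exceeds half that signal. For large $N$ this outperforms
every procedure without feedback, and more elaborate control of the
beams or the gas can add only a few percent. Since the derivation uses
only Eqs.~(\ref{budget}) and (\ref{reading}), it also applies to
photoacoustic detection by ordinary absorption, where $B$ is the
product of the particle's absorption cross section, the path length
and the pulse energy.

\end{document}
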